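\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sym}{\mathrm{sym}}

\title[Symmetric KSZ inequalities and rank-one approximation]
{Symmetric Kahane--Salem--Zygmund Inequalities and Rank-One Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B28; Secondary 15A69, 15A15, 60E15}
\keywords{Kahane--Salem--Zygmund inequality, symmetric multilinear form,
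unimodular coefficients, symmetrized tensor product, rank-one approximation}

\begin{document}

\begin{abstract}
Let $C_m^{\sym}$ be the least constant such that, in every dimension $n$, there
is a real symmetric $m$-linear form on $\ell_\infty^n$ with coefficients $\pm1$
and norm at most $C_m^{\sym}n^{(m+1)/2}$.  Pellegrino, Raposo and Teixeira showed
that
\[
 \left(\sqrt{\frac2e}+o(1)\right)\frac{\sqrt{m!}}m
 \le C_m^{\sym}\le C_0\sqrt{m!}
\]
for an unspecified absolute constant $C_0$.  We give a short, self-contained
proof of this theorem, with $C_0=18$.  The upper bound rests on one geometric
fact: after sign changes, the symmetrized product of any $m$ unit vectors lies
within $10/\sqrt m$ of a multiple of the $m$th tensor power of their mean.  Two
union bounds then finish the argument, for all degrees and dimensions at once.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

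\section{Introduction and main results}\label{sec:introduction}

Let $m\ge3$ and $n\ge1$ be integers.  A family of signs
$\varepsilon=(\varepsilon_{i_1,\ldots,i_m})$, indexed by $\{1,\ldots,n\}^m$,
determines the real $m$-linear form
\[
 A(x^{(1)},\ldots,x^{(m)})
 :=\sum_{i_1,\ldots,i_m=1}^n
 \varepsilon_{i_1,\ldots,i_m}x^{(1)}_{i_1}\cdots x^{(m)}_{i_m},
 \qquad
 \|A\|:=\sup_{\|x^{(j)}\|_\infty\le1}|A(x^{(1)},\ldots,x^{(m)})|.
\]
By the Kahane--Salem--Zygmund inequality \cite{Kahane,SalemZygmund}, the signs
can be chosen so that $\|A\|$ is at most $n^{(m+1)/2}$ times a constant depending
only on $m$.  We call $A$ a \emph{symmetric sign form} if its coefficients are
unchanged by permutations of $i_1,\ldots,i_m$.  Write $S_{m,n}^{\sym}$ for the
smallest norm of such a form, and put
\[
 C_m^{\sym}:=\sup_{n\ge1}\frac{S_{m,n}^{\sym}}{n^{(m+1)/2}}.
\]

Using random symmetric signs, Boas \cite[Theorem~4]{Boas} obtained
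$C_m^{\sym}\le\sqrt{32m\log(6m)}\,\sqrt{m!}$.  Over the real scalars, a union
bound over all $m$-tuples of cube vertices gives the order $\sqrt m\,\sqrt{m!}$.
Pellegrino, Raposo and Teixeira \cite[Theorem~A]{PRT} eliminated the factor
$\sqrt m$ and found a lower bound with the same factorial growth.  Our purpose is
to give a simpler proof of their theorem.  Apart from the explicit constant $18$,
the following statement is theirs.

\begin{maintheorem}[The symmetric constant]\label{thm:main}
For every $m\ge3$,
\begin{equation}\label{eq:main-upper}
 C_m^{\sym}\le18\sqrt{m!}.
\end{equation}
In the other direction, as $m\to\infty$,
\begin{equation}\label{eq:main-lower}
 C_m^{\sym}\ge\left(\sqrt{\frac2e}+o(1)\right)\frac{\sqrt{m!}}m.
\end{equation}
In particular,
\begin{equation}\label{eq:main-log}
 \log C_m^{\sym}=\frac12\log(m!)+O(\log m),
 \qquad
 \bigl(C_m^{\sym}\bigr)^{1/m}\sim\sqrt{\frac me}.
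\end{equation}
\end{maintheorem}

The difficulty lies in \eqref{eq:main-upper}.  Its proof in
\cite[Sections~3--10]{PRT}, the only one known to us, stratifies the
configurations by their Gram permanent, separates regular from exceptional
vectors, expands the symmetrized product to all orders through Newton's
identities, and estimates the Gaussian width of each level.  We replace these
steps by a single approximation that holds for every configuration.

Let $P_{\sym}$ denote symmetrization of tensors and $\|\cdot\|_2$ the Hilbert
norm.  We say that unit vectors $y_1,\ldots,y_m\in\R^n$ are \emph{aligned} if
\[
 \|\delta_1y_1+\cdots+\delta_my_m\|_2\le\|y_1+\cdots+y_m\|_2
 \qquad\text{for all }\delta\in\{-1,1\}^m.
\]
Any $m$ unit vectors become aligned after sign changes: choose the signs that
make their sum longest.

\begin{maintheorem}[Rank-one approximation]\label{thm:rank-one}
Let $y_1,\ldots,y_m\in\R^n$ be aligned unit vectors, with mean
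$\bar y:=\frac1m\sum_jy_j$.  There is $\theta\in[-1,1]$ such that
\begin{equation}\label{eq:rank-one}
 \bigl\|P_{\sym}(y_1\otimes\cdots\otimes y_m)-\theta\,\bar y^{\otimes m}\bigr\|_2
 \le\frac{10}{\sqrt m}.
\end{equation}
\end{maintheorem}

Theorem~\ref{thm:rank-one} splits each value of a random symmetric form into a
diagonal term and a remainder.  There are up to $2^{mn}$ remainders, but the
factor $m^{-1/2}$ in \eqref{eq:rank-one} cancels the factor $\sqrt m$ lost in
counting them.  The diagonal term depends only on $\bar y$, and a union bound
over the possible means is a geometric series.  The only probabilistic estimate
we need is Hoeffding's inequality.

Several ideas come from \cite{PRT}.  The lower bound is their argument, written
more briefly.  For the upper bound we keep their comparison of orbit sums with
the Hilbert norm, their principle that a symmetrized product is small unless its
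factors cluster, their use of the sum of the vectors as a center, and their
encoding of that sum by coordinate counts.  The closest relatives of
Theorem~\ref{thm:rank-one} are the approximations of a permanent by the product
of its column means due to Bobkov \cite{Bobkov} and Roos
\cite{RoosBobkov,RoosIdentities}.  In particular, \eqref{eq:covariance} below is a
tensor form of one of Roos's identities; see Remark~\ref{rem:earlier}.  The
estimate for unrestricted forms in \cite[Theorem~B]{PRT} is an independent result
and is not treated here.

\section{Proof of the lower bound in Theorem~A}\label{sec:lower}

As in \cite[Section~2]{PRT}, we apply Parseval's identity to the diagonal of the
form and take the dimension close to $m^2/2$.

\begin{proposition}\label{prop:lower}
For $n\ge m$ one has $S_{m,n}^{\sym}\ge m!\binom nm^{1/2}$.  Consequently,
\eqref{eq:main-lower} holds.
\end{proposition}

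\begin{proof}
Let $A$ be a symmetric sign form, and expand $f(x):=A(x,\ldots,x)$ on
$\{-1,1\}^n$ in the orthonormal characters $\prod_{i\in E}x_i$.  If $|E|=m$, a
monomial $x_{i_1}\cdots x_{i_m}$ equals this character only when
$(i_1,\ldots,i_m)$ is one of the $m!$ orderings of $E$.  All these orderings
carry the same sign, so the coefficient of the character is $\pm m!$.  Hence
\[
 \|A\|^2\ge2^{-n}\sum_{x\in\{-1,1\}^n}f(x)^2\ge(m!)^2\binom nm.
\]
For $n=\lceil m^2/2\rceil$, this yields
\[
 \bigl(C_m^{\sym}\bigr)^2
 \ge\frac{m!}n\prod_{k=0}^{m-1}\left(1-\frac kn\right)
 =\frac{m!}n\exp\left\{-\frac{m(m-1)}{2n}+O\!\left(\frac{m^3}{n^2}\right)\right\}
 =\left(\frac2e+o(1)\right)\frac{m!}{m^2}.\qedhere
\]
\end{proof}

\section{Symmetrization and the proof of Theorem~B}\label{sec:rank-one}

Each tensor power of $\R^n$ carries its usual inner product, for which
$\|S\otimes T\|_2=\|S\|_2\|T\|_2$.  In every degree, $P_{\sym}$ is the average
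over all permutations of the factors.  It is an orthogonal projection, and
$P_{\sym}T$ does not change if some factors of $T$ are first permuted or
symmetrized.

Throughout this section $y_1,\ldots,y_m$ are aligned unit vectors.  Set
\[
 \Phi:=P_{\sym}(y_1\otimes\cdots\otimes y_m),
 \qquad a:=\|\bar y\|_2,
 \qquad D:=m(1-a)\ge0.
\]
Let $\Phi_j$ be the symmetrized product of the $m-1$ vectors other than $y_j$,
and, for $j\ne k$, let $\Phi_{jk}$ be that of the $m-2$ vectors other than $y_j$
and $y_k$.  Alignment is used only through the inequality
\begin{equation}\label{eq:aligned}
 \sum_{j=1}^m|\langle y_j,v\rangle|
 =\max_{\delta\in\{-1,1\}^m}\Bigl\langle\sum_{j=1}^m\delta_jy_j,v\Bigr\rangle
 \le ma
 \qquad(\|v\|_2=1).
\end{equation}
Taking $v=y_1$ shows that $a>0$.

The number $D$ measures the spread of the vectors.  We first show that a large
spread makes the symmetrized products small.

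\begin{lemma}\label{lem:decay}
For all $j\ne k$,
\[
 \|\Phi_{jk}\|_2\le e^{1/2-D/8}.
\]
\end{lemma}

\begin{proof}
Give the pair $\{r,s\}$ the weight $w_{rs}:=1-\langle y_r,y_s\rangle^2\in[0,1]$.
By \eqref{eq:aligned} with $v=y_r$, we have $\sum_sw_{rs}\ge m-ma=D$ for each
$r$.  Since $w_{rr}=0$, it follows that $\sum_{r<s}w_{rs}\ge mD/2$.

Sort the pairs into $m$ classes according to $r+s$ modulo $m$.  The pairs within
a class are disjoint, and some class has total weight at least $D/2$.  Remove
from that class the pairs containing $j$ or $k$, of which there are at most two.
This leaves a family $M$ of disjoint pairs, avoiding $j$ and $k$, with total
weight at least $D/2-2$.

Now $\Phi_{jk}=P_{\sym}T$, where $T$ is the tensor product of the tensors
$\frac12(y_r\otimes y_s+y_s\otimes y_r)$, for $\{r,s\}\in M$, and of the unit
vectors $y_i$, $i\ne j,k$, not covered by $M$.  The factor belonging to $\{r,s\}$
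has squared norm $\frac12(1+\langle y_r,y_s\rangle^2)=1-w_{rs}/2$.  Therefore
\[
 \|\Phi_{jk}\|_2^2\le\|T\|_2^2
 =\prod_{\{r,s\}\in M}\left(1-\frac{w_{rs}}2\right)
 \le e^{1-D/4}.\qedhere
\]
\end{proof}

Next we split off one factor $\bar y$ from $\Phi$.  The error is a covariance,
which is of order $D/m$ times the quantity just estimated.  It is therefore
$O(1/m)$ whatever the value of $D$.

\begin{lemma}\label{lem:one-factor}
With $W:=\frac1m\sum_j\Phi_j$,
\[
 \|\Phi-\bar y\otimes W\|_2\le\frac{10}m.
\]
\end{lemma}

\begin{proof}
Grouping the permutations according to the vector placed first gives
$\Phi=\frac1m\sum_jy_j\otimes\Phi_j$.  Hence, as one checks by expanding the
right-hand side,
\begin{equation}\label{eq:covariance}
 \Phi-\bar y\otimes W
 =\frac1{m^2}\sum_{j<k}(y_j-y_k)\otimes(\Phi_j-\Phi_k).
\end{equation}
Since $\Phi_j-\Phi_k=P_{\sym}\bigl((y_k-y_j)\otimes\Phi_{jk}\bigr)$, the term
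indexed by $j,k$ has norm at most $\|y_j-y_k\|_2^2\,\|\Phi_{jk}\|_2$.  Also,
\[
 \frac1{m^2}\sum_{j<k}\|y_j-y_k\|_2^2=1-a^2\le\frac{2D}m.
\]
Lemma~\ref{lem:decay} and the inequality $De^{-D/8}\le8/e$ now give
\[
 \|\Phi-\bar y\otimes W\|_2
 \le\frac{2D}m\,e^{1/2-D/8}
 \le\frac{16}{m\sqrt e}<\frac{10}m.\qedhere
\]
\end{proof}

By symmetry the same estimate holds in each of the $m$ positions, and the
resulting errors add in squares.

\begin{proof}[Proof of Theorem~\ref{thm:rank-one}]
Put $u:=\bar y/a$.  Let $\Pi_r$ act on $(\R^n)^{\otimes m}$ by projecting the
$r$th factor orthogonally onto $\R u$.  These are commuting orthogonal
projections, and $\Pi_1\cdots\Pi_m$ is the projection onto $\R u^{\otimes m}$.
Since $I-\Pi_1$ annihilates $\bar y\otimes W$ and $\Phi$ is symmetric,
Lemma~\ref{lem:one-factor} gives
\[
 \|(I-\Pi_r)\Phi\|_2=\|(I-\Pi_1)\Phi\|_2\le\frac{10}m
 \qquad(1\le r\le m).
\]
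In the telescoping sum
\[
 \Phi-\Pi_1\cdots\Pi_m\Phi=\sum_{r=1}^m\Pi_1\cdots\Pi_{r-1}(I-\Pi_r)\Phi,
\]
the $r$th term lies in the kernel of $\Pi_r$ and all later terms lie in its
range.  The terms are thus mutually orthogonal, and
\[
 \|\Phi-\Pi_1\cdots\Pi_m\Phi\|_2^2\le m\left(\frac{10}m\right)^2=\frac{100}m.
\]
Finally, $\Pi_1\cdots\Pi_m\Phi=\lambda u^{\otimes m}$ with
$\lambda=\langle\Phi,u^{\otimes m}\rangle=\prod_j\langle y_j,u\rangle$.  By
\eqref{eq:aligned} and the arithmetic--geometric mean inequality,
$|\lambda|\le a^m$.  So \eqref{eq:rank-one} holds with $\theta:=\lambda/a^m$.
\end{proof}

\begin{remark}[Relation with earlier arguments]\label{rem:earlier}
Paired with a tensor $v_1\otimes\cdots\otimes v_m$, the identity
\eqref{eq:covariance} becomes a case of a permanent identity of Roos
\cite[Section~3]{RoosIdentities}, which extends work of Dougall \cite{Dougall}.
Here it is estimated in the Hilbert norm rather than against product tensors.
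Lemma~\ref{lem:decay} takes the place of the rigidity theorem
\cite[Theorem~4.1]{PRT}, which relies on the permanent inequality of Carlen, Lieb
and Loss \cite{CarlenLiebLoss}; the factor $\frac12(1+\langle y_r,y_s\rangle^2)$
in its proof is the acceptance probability of the swap test \cite{BCWW}.
Choosing signs that maximize the length of a sum is familiar from Bang's work
\cite{Bang}, and the projections $\Pi_r$ are a standard tool in mean-field
theory; see, for instance, \cite{Pickl}.
\end{remark}

\section{Proof of the upper bound in Theorem~A}\label{sec:upper}

Choose one independent uniform sign $\varepsilon_{\mathcal O}$ for each orbit
$\mathcal O$ of $\{1,\ldots,n\}^m$ under permutations of the positions, and use
it as the coefficient of every index in $\mathcal O$.  This defines a random
symmetric tensor $\varepsilon\in(\R^n)^{\otimes m}$ and a random symmetric sign
form $A$.

\begin{lemma}\label{lem:tail}
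Let $t,\sigma>0$, and let $T\in(\R^n)^{\otimes m}$ be a fixed tensor with
$\|T\|_2\le\sigma$.  Then
\[
 \Prob\bigl(|\langle\varepsilon,T\rangle|>t\sqrt{m!\,n}\bigr)
 \le2\exp\left\{-\frac{t^2n}{2\sigma^2}\right\}.
\]
\end{lemma}

\begin{proof}
We have $\langle\varepsilon,T\rangle=\sum_{\mathcal O}\varepsilon_{\mathcal O}
c_{\mathcal O}$, where $c_{\mathcal O}$ is the sum of the entries of $T$ over
$\mathcal O$.  An orbit has at most $m!$ elements, so Cauchy--Schwarz gives
$\sum_{\mathcal O}c_{\mathcal O}^2\le m!\,\sigma^2$.  Now apply Hoeffding's
inequality \cite[Theorem~2]{Hoeffding}: for independent uniform signs $\xi_i$ and
real $c_i$ with $\sum_ic_i^2\le V$, where $V>0$, one has
$\Prob(|\sum_i\xi_ic_i|>s)\le2e^{-s^2/(2V)}$ for all $s>0$.
\end{proof}

Let
\[
 Q:=\{-n^{-1/2},n^{-1/2}\}^n,
 \qquad
 \Gamma:=\left\{\frac{y_1+\cdots+y_m}m:y_1,\ldots,y_m\in Q\right\}.
\]
Thus $Q$ is the set of normalized cube vertices and $\Gamma$ is the set of their
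$m$-fold means.  Although $\Gamma$ has $(m+1)^n$ points, $\|z^{\otimes m}\|_2$
decays quickly as $z$ moves away from $Q$.

\begin{lemma}\label{lem:diagonal}
With probability at least $1-2\cdot40^{-n}$,
\begin{equation}\label{eq:diagonal}
 |\langle\varepsilon,z^{\otimes m}\rangle|\le3\sqrt{m!\,n}
 \qquad\text{for all }z\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
The coordinates of $z\in\Gamma$ have the form $z_i=\pm n^{-1/2}(1-2\nu_i/m)$,
with integers $0\le\nu_i\le m/2$.  Write $|\nu|:=\sum_i\nu_i$.  Since
$0\le1-2\nu_i/m\le1$,
\[
 \|z^{\otimes m}\|_2^2
 \le\left(\frac1n\sum_{i=1}^n\Bigl(1-\frac{2\nu_i}m\Bigr)\right)^m
 =\left(1-\frac{2|\nu|}{mn}\right)^m
 \le e^{-2|\nu|/n}
 \le\frac n{n+2|\nu|}.
\]
By Lemma~\ref{lem:tail}, the inequality in \eqref{eq:diagonal} fails at $z$ with
probability at most $2e^{-9n/2-9|\nu|}$.  Each $\nu$ comes from at most $2^n$
points $z$, so the total probability of failure is at most
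\[
 2\cdot2^ne^{-9n/2}\sum_{\nu\in\{0,1,2,\ldots\}^n}e^{-9|\nu|}
 =2\left(\frac{2e^{-9/2}}{1-e^{-9}}\right)^n
 \le2\cdot40^{-n}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
For all $m\ge3$ and $n\ge1$, with probability at least
$1-2\cdot40^{-n}-2(2/3)^{mn}$,
\[
 \|A\|\le18\sqrt{m!}\,n^{(m+1)/2}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the set of aligned tuples $y=(y_1,\ldots,y_m)\in Q^m$.  By
multilinearity, $\|A\|$ is attained at cube vertices, and changing the sign of an
argument does not affect $|A|$.  Since $\varepsilon$ is symmetric, it follows
that
\begin{equation}\label{eq:norm}
 \|A\|=n^{m/2}\max_{y\in\mathcal Y}
 \bigl|\bigl\langle\varepsilon,P_{\sym}(y_1\otimes\cdots\otimes y_m)\bigr\rangle\bigr|.
\end{equation}
For each $y\in\mathcal Y$, Theorem~\ref{thm:rank-one} provides a decomposition,
independent of $\varepsilon$,
\[
 P_{\sym}(y_1\otimes\cdots\otimes y_m)=\theta_y\,\bar y^{\otimes m}+E_y,
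 \qquad
 \bar y\in\Gamma,\quad|\theta_y|\le1,\quad\|E_y\|_2\le\frac{10}{\sqrt m}.
\]
As $|\mathcal Y|\le2^{mn}$, Lemma~\ref{lem:tail} gives
\[
 \Prob\Bigl(\max_{y\in\mathcal Y}|\langle\varepsilon,E_y\rangle|>15\sqrt{m!\,n}\Bigr)
 \le2^{mn}\cdot2e^{-9mn/8}\le2\left(\frac23\right)^{mn}.
\]
If this event does not occur and \eqref{eq:diagonal} holds, the maximum in
\eqref{eq:norm} is at most $(3+15)\sqrt{m!\,n}$.  Lemma~\ref{lem:diagonal}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m\ge3$ and $n\ge1$, the probability in Proposition~\ref{prop:upper} is at
least $1-\frac1{20}-\frac{16}{27}>0$.  This proves \eqref{eq:main-upper}, while
\eqref{eq:main-lower} is contained in Proposition~\ref{prop:lower}.  Taking
logarithms in these two bounds gives the first relation in \eqref{eq:main-log}.
The second follows from the first and from $(m!)^{1/m}\sim m/e$.
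\end{proof}

\end{document}
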